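# Realizing Galois representations in abelian varieties of bounded dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suresh showed that over a Hilbertian field of characteristic not 2, every rational Artin representation $V$ occurs in the Mordell–Weil group of an absolutely simple abelian variety. The dimension required by his construction grows with $V$. We remove this dependence in characteristic $p$. Over any field not algebraic over $\mathbf F_p$, every $V$ occurs in an elliptic curve, and in infinitely many absolutely simple Jacobians of each dimension $g\ge 5(p-1)/2$. In every characteristic other than 2, including over number fields, we also improve both of Suresh's numerical bounds. As a by-product, $M_{1,n}$ is unirational for all $n$ in characteristics $2,3,5,7$, which answers a question of Sawin.

## 1. Introduction

Let $K$ be a field, with separable and algebraic closures $K^s\subset\bar K$ and absolute Galois group $G_K$. A *Galois module* is a finite-dimensional $\mathbf Q$-representation $V$ of $G_K$ with open kernel. An abelian variety $A/K$ *realizes* $V$ if $V$ embeds in $A(K^s)\otimes\mathbf Q$. "Infinitely many" always means pairwise non-isomorphic over $\bar K$.

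Let $\Omega$ be an étale $K$-algebra of degree $n$. Write $\Pi(\Omega)=\Pi_0(\Omega)\oplus\mathbf 1$ for the permutation module on $\operatorname{Hom}_K(\Omega,K^s)$. If $\operatorname{char}K\ne2$ and $\delta\in\Omega^\times$, define the $n$-dimensional signed permutation module $W(\Omega,\delta)$ by
$$\Pi\big(\Omega[t]/(t^2-\delta)\big)\cong\Pi(\Omega)\oplus W(\Omega,\delta).$$
In particular $W(\Omega,1)=\Pi(\Omega)$.

### Previous results

The best general results I know are those of Suresh [Su1]. They build on work of Rohrlich [R], Matsuno [Ma], Mestre [Me], Shioda [Sh] and Liu–Lorenzini [LL]. For $K$ Hilbertian of characteristic not 2, he proves:

* **(S1)** Every $V$ is realized by infinitely many absolutely simple abelian varieties of each dimension $g\ge g_0(V)$.
* **(S2)** If $n\le 4g+6$, then $\Pi_0(\Omega)$ is realized by infinitely many hyperelliptic Jacobians of dimension $g$.
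* **(S3)** If $n\le 4g+4$, the same holds for $W(\Omega,\delta)$.

In (S2) and (S3) the Jacobians are shown to be absolutely simple unless $g=2$ and $\operatorname{char}K=3$. For elliptic curves, (S2) reaches $n\le10$.

More is known for trivial $V$. Over $\mathbf F_p(t)$, ranks are unbounded in every dimension [TS, U]. Over $\mathbf Q$, the best bound valid for all $g$ for absolutely simple Jacobians is rank $4g+5$, due to Shioda and Terasoma [ST]. The families of rank at least $4g+7$ over $\mathbf Q$ in [Sh, Su2] come from composite polynomials and have non-simple Jacobians for large $g$.

### New results

In Theorems A–C, **$K$ is any field that is not algebraic over a finite field**. This hypothesis is necessary, since otherwise $A(K^s)$ is torsion.

**Theorem A.** *If $\operatorname{char}K=p>0$, every Galois module is realized by an elliptic curve over $K$. If $p$ is odd, the curve can be taken to be a quadratic twist of any given supersingular elliptic curve over $K$.*

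This gives the smallest possible dimension in Suresh's Realization Problem in positive characteristic.

**Theorem B.** *Let $\operatorname{char}K=p>0$ and $g\ge1$. If $p\ge5$, assume that*
$$g=\left\lfloor \frac{p-1}4\right\rfloor\qquad\text{or}\qquad g\ge\frac{5(p-1)}2 .$$
*Then every Galois module is realized by infinitely many Jacobians $J/K$ of dimension $g$ with $\operatorname{End}(J_{\bar K})=\mathbf Z$. The curves can be taken hyperelliptic if $p=2$ or $g=\lfloor (p-1)/4\rfloor$.*

So the threshold in (S1) is independent of $V$. For $p\le7$, every $V$ is realized by elliptic curves with infinitely many $j$-invariants.

**Theorem C.** *Let $\operatorname{char}K\neq2$ and $g\ge1$. Suppose that $n\le4g+5$, or that $n=4g+6$ and $\operatorname{Nm}_{\Omega/K}(\delta)$ is a square. Then $W(\Omega,\delta)$ is realized by infinitely many hyperelliptic Jacobians $J/K$ of dimension $g$ with $\operatorname{End}(J_{\bar K})=\mathbf Z$.*

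This improves (S3). With $\delta=1$ it improves (S2), replacing $\Pi_0(\Omega)$ by $\Pi_0(\Omega)\oplus\mathbf 1$ in the same range $n\le4g+6$. In particular, for every $g$ there are infinitely many absolutely simple Jacobians over $\mathbf Q$ of dimension $g$ and rank at least $4g+6$. Theorems B and C together prove (S1) over every field for which it can hold.

**Corollary D.**

1. *Let $K$ be as in Theorem A. Every finite separable extension of $K$ is generated by a point of infinite order on some elliptic curve over $K$.*
2. *If $p\in\{2,3,5,7\}$, the moduli space $M_{1,n}$ is unirational over $\mathbf F_p$ for every $n\geq 1$.*

Part 1 answers the genus one case of the question of Liu and Lorenzini [LL] for these fields. Sawin [Sa] proved that $\overline M_{1,n}$ is not uniruled for $n\ge p\ge11$, and asked what happens at the four remaining primes. Part 2 answers his question.

In characteristic zero our gain is only additive. The case of a general degree 11 number field and $g=1$ is not settled here.

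## 2. Preliminaries

### Reduction to finitely generated fields

If $V$ factors through $\operatorname{Gal}(L/K)$, then $V\subset\Pi(L^r)$ for large $r$. So only the modules $\Pi(\Omega)$ and $W(\Omega,\delta)$ need to be treated.

The data in our theorems ($\Omega$, $\delta$, a square root of its norm, an elliptic curve) descend to an infinite finitely generated subfield $K_0$. A realization over $K_0$ restricts along $G_K\to G_{K_0}$ to a realization over $K$. Hence, in proving Theorems A–C, we may assume that $K$ is infinite and finitely generated. Such a field is Hilbertian [FJ, Ch. 13].

### Generic points

Put $\Sigma=\operatorname{Hom}_K(\Omega,K^s)$. Choose a basis $\omega_1,\dots,\omega_n$ of $\Omega$ and indeterminates $\mathbf z=(z_1,\dots,z_n)$. As in [LL, Su1], set
$$z_\sigma=\sum_i\sigma(\omega_i)z_i\qquad(\sigma\in\Sigma).$$
The $z_\sigma$ are algebraically independent over $\bar K$ and generate $K^s(\mathbf z)$ over $K^s$. The group $G_K$ permutes them as it permutes $\Sigma$.

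**Lemma 2.1.** *Let $\phi_1,\dots,\phi_n:X\to A$ be non-constant morphisms from an integral curve to an abelian variety, over an algebraically closed field $k$. Let $P_1,\dots,P_n$ be points of $X$ over an extension field, with $\operatorname{trdeg}_k k(P_1,\dots,P_n)=n$. Then the $\phi_i(P_i)$ are $\mathbf Z$-linearly independent.*

*Proof.* A relation $\sum a_i\phi_i(P_i)=0$ holds at the generic point of $X^n$, hence everywhere. Fixing all coordinates but the $i$-th shows that $a_i\phi_i$ is constant, so $a_i=0$. ∎

### Specialization

Let $F/K$ be finitely generated. Call a nonzero abelian variety $A/F$ *large* if, for some prime $\ell\ne\operatorname{char}K$, every open subgroup of $G_{F\bar K}$ acts irreducibly on $H^1(A_{\bar F},\bar{\mathbf Q}_\ell)$.

If $F'/F$ is finitely generated, the image of $G_{F'\bar K}$ in $G_{F\bar K}$ is open. So $A$ is large if and only if $A_{F'}$ is.

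The next lemma combines the specialization arguments of Néron and Serre [Se, §§10.6, 11.1]; compare [Su1, §4].

**Lemma 2.2.** *Let $K$ be infinite and finitely generated, and let $F$ be the function field of $\mathbf A^m_K$. Suppose $A/F$ realizes $V$, viewed as a $G_F$-module through $G_F\to G_K$. Then $A_P$ realizes $V$ for a Zariski dense set of $P\in K^m$.*

*If $A$ is a large Jacobian, infinitely many of these $A_P$ are Jacobians with geometric endomorphism ring $\mathbf Z$.*

*Proof.* Let $V$ factor through $\operatorname{Gal}(L/K)$, with $L/K$ finite. The group $M=A(LF)$ is finitely generated [La, Ch. 6], and $V\subset M\otimes\mathbf Q$.

Fix $\ell\neq\operatorname{char}K$, chosen to witness largeness if $A$ is large. Let $G$ be the image of $G_F$ in $\operatorname{Aut}T_\ell A$. It is a compact $\ell$-adic Lie group, so its Frattini subgroup $\Phi$ is open [Se, §10.6]. Let $F'/F$ be the finite Galois extension generated by $L$, the points $Q$ with $\ell Q\in M$, and the field cut out by $G/\Phi$.

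Spread everything out over an open set $S\subset\mathbf A^m$ over which $F'$ is unramified. By Hilbert irreducibility, for a dense set of $P\in S(K)$ the induced map $G_K\to\operatorname{Gal}(F'/F)$ is onto. Fix such a $P$.

The specialization map $M\to A_P(L)$ is $\operatorname{Gal}(L/K)$-equivariant. Let $Q$ lie in its kernel, and consider the finite étale cover $[\ell]^{-1}Q$ of $S_L$. The point $0$ of its fibre at $P$ is fixed by $G_L$. Since $G_L$ surjects onto $\operatorname{Gal}(F'/LF)$, this point lies on a section. So $Q=\ell Q'$ with $Q'$ in the kernel. The kernel is therefore $\ell$-divisible and finitely generated, hence finite. Thus $A_P$ realizes $V$.

Now let $A$ be a large Jacobian. The image of $G_K$ in $G$ surjects onto $G/\Phi$, so it equals $G$. All geometric endomorphisms of $A_P$ commute with some open subgroup of $G$. By Schur's lemma, $\operatorname{End}(A_{P,\bar K})=\mathbf Z$.

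The map from $S$ to the moduli space of principally polarized abelian varieties is non-constant. Otherwise $A$ would become constant over a finite extension of $F\bar K$, contradicting largeness. So our dense set has infinite image. An abelian variety with endomorphism ring $\mathbf Z$ has at most one principal polarization, so we obtain infinitely many geometric isomorphism classes. ∎

## 3. An additive identity, and Theorem A for odd $p$

In §§3–5 we assume $\operatorname{char}K=p>0$.

The following lemma solves arbitrarily many Artin–Schreier equations at once, using one free parameter. The polynomial $c$ is a Frobenius twist of Ore's adjoint of an additive polynomial. The same identity underlies the pairing of Elkies and Poonen [G, §§1.7, 4.14].

**Lemma 3.1.** *Let $F_0$ be a field of characteristic $p$. Let $U\subset F_0^s$ be a Galois-stable $\mathbf F_p$-subspace with $q=p^m$ elements. There are a non-constant $c\in F_0[T]$ and an additive polynomial $y(u)$, with coefficients in $F_0[T]$, such that*
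$$y(u)^p-y(u)=c\,u^q\qquad\text{for all }u\in U .$$

*Proof.* The polynomial $\prod_{u\in U}(X-u)$ is additive and has coefficients in $F_0$. Write it as $\sum_{j=0}^m b_jX^{p^j}$, with $b_m=1$. Put
$$c=\sum_{j=0}^m(b_jT)^{p^{m-j}},\qquad y(u)=\sum_{j=0}^{m}\ \sum_{0\le i<m-j}\big(b_jTu^{p^j}\big)^{p^i}.$$
The coefficient of $T$ in $c$ is 1. In $y(u)^p-y(u)$ the inner sums telescope, giving
$$y(u)^p-y(u)=\sum_{j=0}^m\Big((b_jT)^{p^{m-j}}u^{q}-b_jTu^{p^j}\Big)=c\,u^q-T\sum_{j=0}^m b_ju^{p^j}.$$
The last sum vanishes on $U$. ∎

*Proof of Theorem A for odd $p$.* Let $E/K$ be supersingular. Such curves exist already over $\mathbf F_p$.

Let $C$ be the smooth projective curve $x^2=y^p-y$, with hyperelliptic involution $\iota(x,y)=(-x,y)$. Its Frobenius eigenvalues over $\mathbf F_p$ are quadratic Gauss sums up to sign. By Tate's isogeny theorem, its Jacobian is geometrically isogenous to a power of $E$.

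Homomorphisms of abelian varieties are defined over $K^s$. Using the Abel–Jacobi map based at infinity, we therefore obtain a non-constant morphism
$$\phi:C\to E,\qquad \phi\circ\iota=-\phi,$$
defined over a finite Galois extension $L/K$. Enlarge $L$ and choose $r$ so that $V\subset\Pi(\Omega)$ with $\Omega=L^r$. Each $\sigma\in\Sigma$ restricts to an embedding of the diagonal copy of $L$, and so gives a conjugate $\phi^\sigma$.

Apply Lemma 3.1 to $F_0=K(\mathbf z)$ and $U=\sum_\sigma\mathbf F_pz_\sigma^2$. Put $F=K(\mathbf z,T)$. Then
$$P_\sigma=\big(z_\sigma^q\sqrt c,\ y(z_\sigma^2)\big)$$
lies on $C$. Put $Q_\sigma=\phi^\sigma(P_\sigma)$. For $\rho\in G_F$ we have
$$\rho Q_\sigma=\frac{\rho\sqrt c}{\sqrt c}\;Q_{\rho\sigma}.$$
So, viewed as points of the quadratic twist $E^{(c)}/F$, the $Q_\sigma$ are permuted exactly as $\Sigma$ is.

Since $c$ is non-constant in $T$, the elements $c$ and $z_\sigma$ are algebraically independent over $\bar K$. Hence so are the $x$-coordinates of the $P_\sigma$. By Lemma 2.1 the $Q_\sigma$ are independent. Thus $E^{(c)}$ realizes $\Pi(\Omega)$, and Lemma 2.2 gives a quadratic twist over $K$ that does too. ∎

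The case $p=2$ of Theorem A is contained in Theorem B.

## 4. Families that realize every Galois module

Put $N=p-1$. For non-constant $R\in K(x)$ and an indeterminate $c$, consider the equation
$$w(w-1)^{N}=c^{N}R(x).\tag{4.1}$$
Call $R$ *good of genus $g$* if (4.1) is birational over $K(c)$ to a smooth projective geometrically connected curve $X_R$ of genus $g$ with large Jacobian.

For a power $q$ of $p$, let $R^{(q)}$ be obtained by raising the coefficients of $R$ to the $q$-th power. This is a base change along $K\to K$, $a\mapsto a^q$, which extends to an automorphism of $\bar K$. So $R^{(q)}$ is good of genus $g$ whenever $R$ is.

**Proposition 4.2.** *Let $K$ be any field of characteristic $p$, let $R$ be good, and let $\Omega$ be an étale $K$-algebra of degree $n$. Put $F=K(\mathbf z,T)$. There are a power $q$ of $p$, an element $c\in F$ transcendental over $K$, and points $P_\sigma\in X(F^s)$ on the curve $X=X_{R^{(q)}}$ over $K(c)\subset F$, such that:*

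1. *$\rho P_\sigma=P_{\rho\sigma}$ for all $\rho\in G_F$ and $\sigma\in\Sigma$;*
2. *$(P_\sigma)_\sigma$ is a generic point of $X^n$ over $\overline{K(c)}$.*

*Consequently the Jacobian of $X_F$ is large and realizes $\Pi(\Omega)$.*

*Proof.* Choose $u_\sigma\in K(\mathbf z)^s$ with $u_\sigma^N=R(z_\sigma)$. The $N$-th roots of unity are the elements of $\mathbf F_p^\times$, so $\rho u_\sigma\in\mathbf F_p^\times u_{\rho\sigma}$. Hence $U=\sum\mathbf F_pu_\sigma$ is Galois-stable.

Take $q,c,y$ from Lemma 3.1 and put $w_\sigma=y(u_\sigma)^N$. Since $y$ is $\mathbf F_p$-linear, $\rho w_\sigma=w_{\rho\sigma}$. Moreover
$$w_\sigma(w_\sigma-1)^N=\big(y(u_\sigma)^p-y(u_\sigma)\big)^N=c^NR(z_\sigma)^q=c^NR^{(q)}(z_\sigma^q).$$
The $z_\sigma^q$ are algebraically independent over $\overline{K(c)}$. So the pairs $(x,w)=(z_\sigma^q,w_\sigma)$ define points $P_\sigma$ of $X$ satisfying 1 and 2.

Let $D$ be the polar divisor of $x$, which has degree $p$. The map $P\mapsto[pP-D]$ from $X$ to its Jacobian is non-constant and defined over $K(c)$. Lemma 2.1 shows that the images of the $P_\sigma$ span a copy of $\Pi(\Omega)$. ∎

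By Lemma 2.2, Theorem B now reduces to finding a good $R$ of each stated genus.

## 5. Construction of good functions

Write $k=\bar K$.

### The genus $\lfloor (p-1)/4\rfloor$

**Proposition 5.1.** *Let $p\ge5$ and $d=(p+1)/2$. Then $R=x^{d-1}(x-1)^d$ is good of genus $\lfloor(p-1)/4\rfloor$, and $X_R$ is hyperelliptic.*

*Proof.* Put $t=c^N$, $\xi=x/(w-1)$ and $v=(x-1)/(w-1)$. Dividing (4.1) by $(w-1)^p$ gives
$$1+\xi-v=t\,\xi^{d-1}v^d.$$
With $r=\xi v$ this becomes $(tr^{d-1}+1)v^2-v-r=0$. So (4.1) is birational to
$$Y^2=4tr^d+4r+1 ,$$
which has genus $\lfloor (d-1)/2\rfloor=\lfloor(p-1)/4\rfloor$.

Substitute $r=\mu x$ with $t\mu^{d-1}=1$, and put $\tau=1/(4\mu)$. Over a finite extension of $k(c)$ the curve becomes $y^2=x^d+x+\tau$. It suffices to show that the Jacobian $J/k(\tau)$ of this curve is large.

Since $3\le d<p$, the polynomial $x^d+x$ is tamely ramified, with simple finite critical points and distinct critical values. The Galois group of $x^d+x+\tau$ over $k(\tau)$ is transitive and generated by transpositions, so it is $S_d$.

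The module $J[2]$ consists of the even-weight vectors in $\mathbf F_2^d$, modulo the all-ones vector when $d$ is even. This $S_d$-module is absolutely irreducible for $d\geq3$. Hence the image $G$ of $G_{k(\tau)}$ acts irreducibly on $T_2J\otimes\bar{\mathbf Q}_2$.

The group $G$ is an extension of a quotient of $S_d$ by a pro-2 group, so its order is prime to $p$. It is therefore topologically generated by the inertia groups above finite values of $\tau$. The fibres there are at worst nodal, so these groups act unipotently. The Zariski closure of $G$ is thus connected. Every open subgroup of $G$ has the same Zariski closure, and so acts irreducibly. ∎

### The Fourier transform

Fix a prime $\ell\neq p$ and a nontrivial character $\psi:\mathbf F_p\to\bar{\mathbf Q}_\ell^\times$. Write $\mathcal L(f)$ for the associated Artin–Schreier sheaf. We use the following results of Laumon [Lau], in the form given by Katz [Ka, §§7.3–7.5].

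*Let $\mathcal W$ be an irreducible non-constant middle extension $\bar{\mathbf Q}_\ell$-sheaf on the $u$-line $\mathbf A^1_k$, tame at $\infty$. Then*
$$H=H^1_c\big(\mathbf A^1_{\overline{k(c)}},\ \mathcal W\otimes\mathcal L(cu)\big)$$
*is an irreducible representation of $\pi_1(\mathbf G_{m,k})$, with the following local behaviour.*

* **(L$_\infty$)** *As a representation of the inertia group $I_\infty$, we have $H\cong\bigoplus_{b\in k}\mathcal L(bc)\otimes M_b$. Here $M_b$ has dimension $\operatorname{rk}\mathcal W-\dim\mathcal W_b+\operatorname{Swan}_b\mathcal W$ and all slopes $<1$. It is tame if $\mathcal W$ is tame at $b$.*
* **(L$_0$)** *$H$ is tame at $0$. The $I_0$-representation $H/H^{I_0}$ is isomorphic to the local monodromy of $\mathcal W$ at $\infty$, under a suitable identification of the tame inertia groups.*

The passage from irreducibility to largeness below follows the style of Katz's monodromy arguments.

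### A criterion for odd $p$

**Proposition 5.2.** *Let $p$ be odd and let $R\in K(x)$ have degree $s\geq2$. Assume:*

1. *the zeros and poles of $R$ are $K$-rational, and their orders are prime to $p$ and have greatest common divisor 1;*
2. *apart from zeros and poles, $R$ has exactly $e\in\{1,2\}$ ramification points; they have index 2 and distinct values $v_j$;*
3. *$\sum\gcd(\kappa,N)=2$, where $\kappa$ runs over the orders of the poles.*

*Then $R$ is good of genus $g$, where*
$$2g=eN+\sum\big(\kappa-\gcd(\kappa,N)\big),\tag{5.3}$$
*and $\kappa$ now runs over the orders of the zeros.*

*Proof.* **Step 1: the sheaf.** We first show that the geometric monodromy group of $R$ is primitive. Suppose $R=R_1\circ R_2$ with both degrees at least 2. A branch value of $R_1$ has at most $s-2$ preimages under $R$. By assumption 2, $R_1$ is then branched only over $0$ and $\infty$. Being tame, it is totally ramified there. So $\deg R_1$ divides the orders of all zeros and poles of $R$, contrary to assumption 1.

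A primitive group containing a transposition is the full symmetric group, so $R$ has monodromy $S_s$.

Let $Z$ be the normalization of the $u$-line $\mathbf A^1_k$ in the cover $u^N=R(x)$. The monodromy group of $u:Z\to\mathbf A^1$ is normal in $S_s$ and contains a transposition, so it is $S_s$. Thus $Z$ is connected, and
$$u_*\bar{\mathbf Q}_\ell=\bar{\mathbf Q}_\ell\oplus\mathcal W,$$
where $\mathcal W$ is an irreducible, non-constant, everywhere tame middle extension.

The drop $\operatorname{rk}\mathcal W-\dim\mathcal W_b$ equals $s-\#u^{-1}(b)$. It is 1 at each of the $eN$ points with $b^N\in\{v_j\}$. At $b=0$ it is the sum in (5.3). Elsewhere it is 0.

By assumption 3, $Z$ has two points at infinity. So the local monodromy of $\mathcal W$ at $\infty$ has finite order and a one-dimensional space of invariants.

**Step 2: the curve.** Adjoin to the function field of $Z$ over $K(c)$ a root of $y^p-y=cu$, and call the resulting curve $Y$. The poles of $u$ have order prime to $p$. So $Y\to Z$ is étale, geometrically connected, and totally ramified at infinity.

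The group $\mathbf F_p\rtimes\mathbf F_p^\times$ acts on $Y$ by $(u,y)\mapsto(\alpha u,\alpha y+\beta)$. The functions $x$ and $w=y^N$ are $\mathbf F_p^\times$-invariant, and $y$ generates the function field of $Y$ over $K(c)(x,w)$. So $Y/\mathbf F_p^\times$ is birational to (4.1).

Let $X_R$ be its regular projective model. Over the $x$-line it is étale away from the zeros and poles of $R$, and totally ramified above the poles. Above the zeros its residue extensions are separable, since there $Y$ is an étale cover of a Kummer cover. Hence $X_R$ is smooth.

Decompose $H^1$ of the smooth geometric compactification of $Y$ under $\mathbf F_p$. The trivial isotypic part is $H^1$ of the compactification of $Z$. It has no $\mathbf F_p^\times$-invariants, because the quotient curve is $\mathbf P^1$. The other isotypic parts are permuted simply transitively by $\mathbf F_p^\times$. Therefore, as $G_{k(c)}$-modules,
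$$H^1(X_R)\cong H^1_c(Z,\mathcal L(cu))\cong H^1_c(\mathbf A^1,\mathcal W\otimes\mathcal L(cu))=H.$$
The second isomorphism uses $H^*_c(\mathbf A^1,\mathcal L(cu))=0$. Formula (5.3) now follows from (L$_\infty$).

**Step 3: local monodromy.** Let $G$ be the image of $\pi_1(\mathbf G_{m,k})$ in $GL(H)$. Let $\gamma\in G$ be the image of a generator of tame inertia at $0$. By (L$_0$), $\gamma$ has finite order on $H/H^\gamma$, with eigenvalue 1 occurring exactly once. So $\gamma$ has exactly one nontrivial Jordan block, of size 2 and eigenvalue 1, and all its eigenvalues are roots of unity. Some power of $\gamma$ is therefore a nontrivial transvection.

Choose $\beta_j$ with $\beta_j^N=v_j$. The $\beta_j$ are $\mathbf F_p$-linearly independent, because $e\le2$ and the $v_j$ are distinct and nonzero. By (L$_\infty$), the nontrivial characters of wild inertia at $\infty$ on $H$ are the $\mathcal L(\alpha\beta_jc)$ with $\alpha\in\mathbf F_p^\times$, each occurring once. So the image of wild inertia is generated by $e$ elements $\theta_j$ of order $p$ with
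$$\operatorname{rk}(\theta_j-1)=p-1.$$

**Step 4: largeness.** It suffices to show that every open normal subgroup $G'\subset G$ acts irreducibly. By Clifford's theorem, $H$ is a semisimple $G'$-module and $G$ permutes its isotypic components transitively.

Some power of $\gamma$ is a nontrivial transvection lying in $G'$. It acts nontrivially on exactly one summand $H_1$ of a decomposition of $H$ into irreducible $G'$-modules. So $H_1$ occurs with multiplicity one, has dimension at least 2, and is stable under $\gamma$. In particular $H_1$ is an isotypic component.

If some $\theta_j$ moved an isotypic component, we would have $\operatorname{rk}(\theta_j-1)\ge(p-1)\dim H_1>p-1$. So the action on the set of components is tame. The tame fundamental group of $\mathbf G_{m,k}$ is generated by inertia at $0$, which fixes $H_1$. By transitivity, $H=H_1$. ∎

### Functions satisfying the criterion

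**Lemma 5.4.** *Let $p$ be odd and let $\lambda\in K$ be transcendental over $\mathbf F_p$. Let $a,b,a',b'$ be positive integers prime to $p$, with $a+b=a'+b'=s$. After possibly exchanging $a'$ and $b'$, the function*
$$R=\frac{x^a(x-1)^b}{(x-\lambda)^{a'}}$$
*satisfies assumption 2 of Proposition 5.2 with $e=2$. Its zeros have orders $a,b$ and its poles have orders $a',b'$.*

*Proof.* We have $R'/R=Q(x)/\big(x(x-1)(x-\lambda)\big)$, where
$$Q(x)=b'x^2-(a-a'+s\lambda)x+a\lambda .$$
The polynomial $Q$ does not vanish at $0$, $1$ or $\lambda$. It suffices to show that its roots $x_1,x_2$ satisfy $R(x_1)\ne R(x_2)$. Indeed, the roots are then simple, and so have ramification index 2.

We use a valuation $\nu$ on $\overline{\mathbf F_p(\lambda)}$, and write $\sim$ for equality of leading terms.

Suppose $p\nmid s$, and take $\nu(\lambda)=-1$. Then
$$x_1\sim \frac as,\qquad x_1-1\sim-\frac bs,\qquad x_2\sim \frac{s\lambda}{b'},\qquad x_2-\lambda\sim \frac{a'\lambda}{b'}.$$
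So $\nu(R(x_1))=a'$ and $\nu(R(x_2))=-b'$.

Suppose $p\mid s$. Then $b'\equiv-a'\pmod p$, so after an exchange we may assume $a\not\equiv a'\pmod p$. Take $\nu(\lambda)=1$. Then
$$x_1\sim \frac{a-a'}{b'},\qquad x_1-1\sim-\frac b{b'},\qquad x_2\sim \frac{a\lambda}{a-a'},\qquad x_2-\lambda\sim \frac{a'\lambda}{a-a'}.$$
So $\nu(R(x_1))=0$ and $\nu(R(x_2))=a-a'\neq0$. ∎

Thus, if in addition $\gcd(a,b,a',b')=1$ and $a'b'$ is prime to $N$, we obtain a good $R$ with
$$2g=2N+s-\gcd(a,N)-\gcd(b,N).\tag{5.5}$$

### Characteristic 2

**Proposition 5.6.** *Let $p=2$, $g\ge1$ and $d=2g-1$. Then $R=x^d+x^{-1}$ is good of genus $g$.*

This family is essentially the one in [KS, §10.2]. We include a short proof.

*Proof.* Equation (4.1) is $w^2+w=c(x^d+x^{-1})$, a hyperelliptic curve of genus $g$. Put $c=\mu^d$, $x=1/(\mu u)$ and $c'=\mu^{d+1}$. The curve becomes $w^2+w=u^{-d}+c'u$.

Over $k(c')$, its $H^1$ is the representation $H$ attached to $\mathcal W=\mathcal L(u^{-d})$, extended by zero. So $H$ is irreducible. It is unipotent at $0$ by (L$_0$), and has all slopes $<1$ at $\infty$ by (L$_\infty$).

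Let $G'$ be an open normal subgroup of the monodromy group $G$. The representation $B=\operatorname{End}_{G'}(H)$ of $G$ has finite image. Inertia at $0$ acts on it unipotently, hence trivially. So $B$ is a lisse sheaf on $\mathbf A^1$ with all slopes $<1$ at $\infty$.

If $B$ had a non-constant irreducible summand $B'$, the Grothendieck–Ogg–Shafarevich formula would give
$$-\dim H^1_c(\mathbf A^1,B')=\operatorname{rk}B'-\operatorname{Swan}_\infty B'>0,$$
which is impossible. Hence $B=\operatorname{End}_G(H)=\bar{\mathbf Q}_\ell$. Since $H$ is semisimple under $G'$, it is irreducible under $G'$. ∎

### Proof of Theorem B

By Proposition 4.2 and Lemma 2.2, we need a good $R$ of genus $g$. For $p=2$, use Proposition 5.6.

**The case $p=3$.** For $g=1$, apply Proposition 5.2 to $R=x(x-1)$, with $e=1$. For $g\ge2$, use (5.5) with:

* $(a,b)=(a',b')=(1,2g-3)$ if $3\nmid g$;
* $(a,b)=(2,2g-2)$ and $(a',b')=(1,2g-1)$ if $3\mid g$.

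**The case $p\ge5$.** Proposition 5.1 covers $g=\lfloor(p-1)/4\rfloor$. Let $g\ge5N/2$, and put $s=2g-2N+2\ge3N+2$. By (5.5), it suffices to find coprime $a,a'\in[1,s-1]$ such that $aa'(s-a)(s-a')$ is prime to $pN$.

Since $s$ is even, the Chinese remainder theorem gives $a_0\in[1,N]$ with $a_0(s-a_0)$ prime to $N$. In particular $a_0$ is odd. Put $a_i=a_0+iN$. Then $a_i(s-a_i)$ is prime to $N$, and $a_i\equiv a_0-i\pmod p$.

* If $a_0\ge3$, then $a_0,a_1,a_2$ are nonzero and distinct modulo $p$. At most one is congruent to $s$. Take $a,a'$ to be two that are not.
* If $a_0=1$ and $s\not\equiv1\pmod p$, take $a=a'=1$.
* If $a_0=1$ and $s\equiv1\pmod p$, take $a=a_2\equiv-1$ and $a'=a_3\equiv-2$.

In each case $a,a'\le3N+1<s$. Also $\gcd(a,a')$ divides $2N$ and is prime to the even number $N$, so it equals 1.

This proves Theorem B, and with it the case $p=2$ of Theorem A. ∎

### Proof of Corollary D

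(1) Given $L/K$, take an elliptic curve $E$ realizing $\Pi(L)$. This module contains a vector with stabilizer exactly $G_L$. A nonzero multiple of that vector comes from a point $P\in E(L)$. Then $P$ has infinite order and $K(P)=L$.

(2) For $p=2,3,5,7$ respectively, the functions
$$x+x^{-1},\qquad x(x-1),\qquad x^2(x-1)^3,\qquad x^3(x-1)^4$$
are good of genus 1 over $\mathbf F_p$. This follows from Propositions 5.6, 5.2 and 5.1, whose proofs apply to any ground field of characteristic $p$.

Apply Proposition 4.2 with $K=\mathbf F_p$ and $\Omega=\mathbf F_p^{\,n}$. We obtain an $n$-pointed genus one curve $(X,P_1,\dots,P_n)$ over $\mathbf F_p(\mathbf z,T)$. Largeness implies that $j(X)$ is transcendental over $\mathbf F_p$. The tuple $(P_i)$ is generic on $X^n$, which dominates the fibre of $M_{1,n}$ over $j(X)$. So the classifying map $\mathbf A^{n+1}\dashrightarrow M_{1,n}$ is dominant. ∎

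## 6. Proof of Theorem C

Now let $\operatorname{char}K\ne2$. The Mestre–Shioda construction [Me, Sh] approximates the square root of a polynomial at $x=\infty$. We give up one order of approximation at $\infty$ and impose it at $x=0$ instead. This removes the linear relation among the resulting points. Independence is then proved by a symmetry argument in the manner of [Sh], using the Weyl group of type $D_n$.

**Reduction to $n=4g+6$.** If $n\le4g+5$, replace $\Omega$ by $\Omega\times K^{4g+6-n}$ and $\delta$ by $(\delta,\operatorname{Nm}\delta,1,\dots,1)$. This enlarges $W(\Omega,\delta)$ and makes the norm a square. So we may assume
$$n=2d,\qquad d=2g+3,\qquad \operatorname{Nm}\delta=\varepsilon^2\ \text{ with }\varepsilon\in K.$$

**The curve.** Choose $\varepsilon_\sigma\in K^s$ with $\varepsilon_\sigma^2=\sigma(\delta)$ and $\prod_\sigma\varepsilon_\sigma=\varepsilon$. Put $F=K(\mathbf z)$ and $t_\sigma=\varepsilon_\sigma z_\sigma$. The $t_\sigma$ are algebraically independent generators of $K^sF$ over $K^s$. The group $G_K$ acts on them by the signed permutations that define $W(\Omega,\delta)$.

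Set
$$m(x)=\prod_\sigma(x-t_\sigma^2)\in F[x],\qquad \pi=\prod_\sigma t_\sigma\in F.$$
Since $n$ is even, $m(0)=\pi^2$.

There is a unique monic $h=\sum h_ix^i\in F[x]$ of degree $d$ with
$$h(0)=\pi,\qquad \deg(h^2-m)\le d .$$
Indeed, for $1\le j\le d-1$ the coefficient of $x^{2d-j}$ in $h^2$ is $2h_{d-j}$ plus a polynomial in $h_{d-1},\dots,h_{d-j+1}$. So the degree condition determines $h_{d-1},\dots,h_1$ and does not involve $h_0$.

As $h^2-m$ vanishes at $0$, we can write
$$h(x)^2-m(x)=x\,f(x),\qquad \deg f\le d-1=2g+2 .$$

The $d$ coefficients of $f$ are polynomials in the $t_\sigma$. Every $f_0\in\bar K[x]$ of degree at most $d-1$ is a specialization of $f$. To see this, specialize the $t_\sigma$ to square roots of the roots of $x^{2d}-xf_0(x)$; then $\pi$ becomes $0$ and $h$ becomes $x^d$. So the coefficients of $f$ are algebraically independent over $\bar K$.

Thus $X:y^2=f(x)$ is a base change of the generic hyperelliptic curve of genus $g$. The geometric monodromy of that curve is Zariski dense in $Sp_{2g}$, by [A] in characteristic zero and [KS, §10.1] in odd characteristic. Hence the Jacobian $J/F$ of $X$ is large.

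**The points.** Since $m(t_\sigma^2)=0$, the point
$$P_\sigma=\big(t_\sigma^2,\ h(t_\sigma^2)/t_\sigma\big)$$
lies on $X$. Let $\iota$ be the hyperelliptic involution, and put $D_\sigma=[P_\sigma-\iota P_\sigma]\in J(K^sF)$.

Let $\Gamma$ be the group of signed permutations of the $t_\sigma$ with an even number of sign changes. It acts on $K^sF$ over $K^s$. It fixes $m$ and $\pi$, hence also $h$ and $f$. Both $\Gamma$ and $G_K$ act on the $D_\sigma$ by the same signed permutations as on the $t_\sigma$.

The $\mathbf Q$-linear relations among the $D_\sigma$ form a $\Gamma$-stable subspace of $\mathbf Q^n$. This is the reflection representation of type $D_n$, which is irreducible. So the $D_\sigma$ are either independent or all torsion.

Suppose they are all torsion. Let $F_1$ be the field generated over $K$ by the coefficients of $f$. The morphism $P\mapsto[P-\iota P]$ is finite and defined over $F_1$, and torsion points of $J$ are algebraic over $F_1$. So every $P_\sigma$, and hence every $t_\sigma$, is algebraic over $F_1$. This is impossible, because $\operatorname{trdeg}_KF_1=d<n$.

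Hence the $D_\sigma$ span a copy of $W(\Omega,\delta)$. Lemma 2.2 completes the proof. ∎
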